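\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Cubic $2$-cycles of a specified multiplier]{A short proof of Ingram's theorem on cubic polynomials with a $2$-cycle of specified multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
Ingram determined the cubic polynomials $z^3+az+b$ over $\bigcup_{n\geq 1}\CC(\lambda^{1/n})$ with a marked point of period 2 and multiplier $\lambda$. We give a short proof of his theorem, based on Gauss's hypergeometric equation and Liouville's theorem, which needs neither Hodge theory nor a computer. It also shows that a sixth root of $\lambda$ suffices, in place of a twelfth root.
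\end{abstract}

\maketitle

\section{Introduction}

Suppose that $f(z)=z^3+az+b$ interchanges two distinct points $z_1$ and $z_2$. The \emph{multiplier} $\lambda=f'(z_1)f'(z_2)$ decides whether this cycle attracts or repels nearby orbits, and one may ask whether $a$, $b$ and $z_1$ can be written as rational functions of $\lambda$, or of a root of $\lambda$.

In the terminology of Ingram \cite{ingram}, an \emph{$m$th-root multiplier section of period 2} is a triple $a,b,z_1\in\CC(w)$ for which $z_1$ has exact period 2 and multiplier $\lambda=w^m$. It is \emph{primitive} if it is not defined over $\CC(w^e)$ for any divisor $e>1$ of $m$, and it is called a \emph{multiplier section} if $m=1$. Choose compatible roots of $\lambda$, and write
\[K_n=\CC(\lambda^{1/n}),\qquad K_\infty=\bigcup_{n\geq1}K_n.\]
The primitive sections, for all $m$ together, are then the triples over $K_\infty$ with period 2 and multiplier $\lambda$.

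The purpose of this note is to give a simple proof of Ingram's main result \cite[Theorem~2]{ingram}, in a slightly sharper form.

\begin{theorem}\label{th:main}
Primitive $m$th-root sections of period 2 exist if and only if $m\in\{2,3,6\}$. In particular, $m$ divides 12, and there are no multiplier sections of period 2. The primitive sections are infinite in number and, together with the two points at infinity on the curve parametrizing them, form a group isomorphic to $\ZZ^3\oplus\ZZ/2\ZZ$.
\end{theorem}

The curve in question is elliptic, and the difficulty is to control its points over all of the fields $K_n$ at once. Ingram bounds the rank by a Hodge-theoretic theorem of Fastenberg \cite{fastenberg}, which he sharpens using the Picard numbers of a rational surface and a K3 surface. He finds the torsion with modular curves, and finishes with height computations and a machine factorization.

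The rank can also be found in two other ways. After rescaling, the curve is $y^2=x^3+x^2+t^nx$, which appears for $n\equiv1\pmod 4$ as Example~5 of Stiller \cite{stiller}. Kuroda \cite{kuroda} treats every $n$ by Stiller's method, and lists independent points. The equation also defines a Delsarte surface, so that Shioda's algorithm applies \cite{delsarte, heijne}. Like Fastenberg's, both methods pass through the Hodge decomposition of the cohomology of a surface. Very recently, Dolce and Tropeano \cite{dt} have shown, by a much longer argument, that the points of any abelian variety over $\CC(\lambda)$ stabilize at some level of the tower $K_n$.

Our proof runs as follows. A hypergeometric operator, applied to the elliptic logarithm of a point, produces a linear combination of powers $\lambda^\alpha$ with $0<\alpha<3/4$. Independent points produce linearly independent functions. Both statements come from Liouville's theorem. Since the Galois action on the points is defined over $\QQ$, an exponent with denominator $d$ can occur only if $(d-1)/d$ does, and this leaves $d=2$ and $d=3$.

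The ingredients have a history. The map from points to functions is Manin's \cite{manin}; see \cite{uv} for its poles in general. The use of inhomogeneous Picard--Fuchs equations, and of the rationality of a cyclic action, is due to Stiller \cite{stiller}. The monodromy of a logarithm is the cocycle of Cox and Zucker \cite{cz}, and it is known that a non-zero section has no single-valued logarithm (see \cite{cnz}). Our contribution to the rank bound is to combine these directly, so that the surface and its cohomology never enter.

In Section~2 we derive the equation of the curve, and in Section~3 we prove Theorem~\ref{th:main}. Section~4, which is not needed for the theorem, gives generators for the group and recovers the explicit description in \cite[Proposition~9]{ingram}. We do not consider the results of \cite{ingram} on other periods.

\section{Moduli spaces}

A convenient coordinate on the space of marked 2-cycles is the derivative at the marked point. Let $E/\CC(\lambda)$ be the elliptic curve
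\[E:y^2=x^3+2x^2+\lambda x,\]
with identity $\Ocal$, and let $T=(0,0)$. Its discriminant is $64\lambda^2(1-\lambda)$, and its $j$-invariant is $64(4-3\lambda)^3/(\lambda^2(1-\lambda))$.

\begin{proposition}\label{prop:moduli}
For every $n$, the formulas
\[x=f'(z_1),\qquad y=(z_1-z_2)f'(z_1),\qquad\text{where }z_2=f(z_1),\]
give a bijection from the triples $a,b,z_1\in K_n$ of period 2 and multiplier $\lambda$ to $E(K_n)\setminus\{\Ocal,T\}$.
\end{proposition}

\begin{proof}
Given $z_1\neq z_2$, put $s=z_1+z_2$ and $\delta=z_1-z_2$. The unique polynomial $z^3+az+b$ interchanging $z_1$ and $z_2$ is
\[f(z)=s-z+(z-z_1)(z-z_2)(z+s).\]
Differentiating gives $f'(z_1)+f'(z_2)=\delta^2-2$ and $f'(z_1)-f'(z_2)=3s\delta$. Hence $f'(z_1)=x$ and $f'(z_2)=\lambda/x$ if and only if
\begin{equation}\label{eq:delta}
\delta^2=x+2+\frac{\lambda}{x}\qquad\text{and}\qquad 3s\delta=x-\frac{\lambda}{x}.
\end{equation}
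The first equation says that $(x,\delta x)$ lies on $E$, and the second determines $s$. So triples correspond to affine points with $y\neq0$. Since $1-\lambda$ is not a square in $K_n$, the only point of $E(K_n)$ with $y=0$ is $T$.
\end{proof}

We continue to write $\delta=y/x$. Translation by $T$ acts by
\begin{equation}\label{eq:T}
(x,\delta)\longmapsto(\lambda/x,-\delta),
\end{equation}
that is, by exchanging $z_1$ and $z_2$. From \eqref{eq:delta} one sees two points on $E$, namely
\[S=\big(i\lambda^{1/2},\, i\sqrt2\,\lambda^{1/2}\big)\in E(K_2),\qquad
R=\big(2\lambda^{1/3},\, \sqrt2\,\lambda^{1/3}(\lambda^{1/3}+2)\big)\in E(K_3).\]

\section{The case of a marked point}

In this section $n$ is any multiple of 12. We write $\lambda=t^n$, so that $K_n=\CC(t)$, and let $\sigma$ be the automorphism $t\mapsto e^{2\pi i/n}t$. The equation of $E$ is minimal at each $t\in\CC$, and has good reduction on
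\[U=\{t\in\CC: t\neq0,\ t^n\neq1\}.\]
It also has good reduction at $t=\infty$, where the substitution $x=t^{n/2}X$, $y=t^{3n/4}Y$ gives
\begin{equation}\label{eq:infinity}
Y^2=X^3+2t^{-n/2}X^2+X,\qquad \frac{dx}{y}=t^{-n/4}\,\frac{dX}{Y}.
\end{equation}

We need two textbook facts about a minimal equation at a place of residue characteristic zero. The first is that torsion points other than $\Ocal$ have integral coordinates \cite[VII.3.1]{aec}. The second is that the points with non-singular reduction form a subgroup of finite index \cite[VII.2.1 and VII.6.1]{aec}.

\begin{lemma}\label{lem:torsion}
The torsion subgroup of $E(K_n)$ is $\{\Ocal,T\}$.
\end{lemma}

\begin{proof}
By integrality at every place, including $\infty$, the $x$-coordinate of a non-zero torsion point is a polynomial of degree at most $n/2$. Suppose that $P\neq\Ocal,T$ is torsion. Then $x(P)$ and $x(P+T)$ are two such polynomials, with product $t^n$, and so $x(P)=ct^{n/2}$ for a constant $c$. As $\delta^2=(c+c^{-1})t^{n/2}+2$ is a square, we must have $c^2=-1$. But then
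\[x(2P)=\frac{(x^2-\lambda)^2}{4y^2}=-\frac{t^n}{2},\]
whose degree is too large.
\end{proof}

We now turn to the rank. A \emph{logarithm} of $P\in E(K_n)$ is a holomorphic function $u$, on an open subset of $U$, such that each $u(t)$ is a value of
\[\int_{\Ocal}^{P(t)}\frac{dx}{y}.\]
Logarithms exist locally and can be continued along any path in $U$, and a sum of logarithms is a logarithm of the sum. The logarithms of $\Ocal$ are the \emph{periods}. Locally they form a lattice $\ZZ\omega_1+\ZZ\omega_2$, and $\omega_1/\omega_2$ is non-constant because the $j$-invariant is. Set
\[D=\lambda\frac{d}{d\lambda}=\frac tn\,\frac{d}{dt},\qquad L=D^2-\lambda\Big(D+\frac14\Big)\Big(D+\frac34\Big).\]
The next lemma is classical, but can be checked in a few lines.

\begin{lemma}\label{lem:pf}
The periods $\omega_1,\omega_2$ form a basis for the solutions of $L\omega=0$. They grow at most logarithmically at the points of $\CC\setminus U$.
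\end{lemma}

\begin{proof}
Put $g=x+2+\lambda/x$, so that $dx/y=g^{-1/2}dx/x$. Treat $x$ and $\lambda$ as independent, and let $\theta=x\,\partial/\partial x$ and $A=D+\theta/2$. We have $Dg=\lambda/x$, $(D+\theta)g=x$ and $Ag=(g-2)/2$. The last of these gives $(A+\alpha/2)g^{-\alpha}=\alpha g^{-\alpha-1}$, and therefore
\[D(D+\theta)g^{-1/2}=\tfrac34\lambda g^{-5/2}=\lambda\big(A+\tfrac34\big)\big(A+\tfrac14\big)g^{-1/2}.\]
Collecting the terms containing $\theta$, we get $Lg^{-1/2}=\theta h$ for a rational function $h$ on $E$. Integrating against $dx/x$ around a closed cycle gives $L\omega=0$. This is Gauss's equation with parameters $(\frac14,\frac34;1)$. It has order two, and its exponents are $0,0$ at both $\lambda=0$ and $\lambda=1$, which gives the remaining claims.
\end{proof}

Two logarithms of $P$ differ by a period, so
\[M(P)=Lu\]
is a single-valued holomorphic function on $U$ depending only on $P$. This is Manin's map. It is additive, and it commutes with $\sigma$ because $E$ and $L$ are unchanged by $\sigma$. Let $G\subseteq E(K_n)$ be the subgroup of points with non-singular reduction at every $t\in\CC$. It is stable under $\sigma$ and has finite index.

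\begin{lemma}\label{lem:polynomial}
Let $P\in G$. Near each $c\in\CC$, some logarithm of $P$ extends holomorphically across $c$. Near $\infty$, every logarithm of $P$ is $t^{-n/4}$ times a function holomorphic at $\infty$. Moreover, $M(P)$ lies in the space
\[W=\bigoplus_{0<k<3n/4}\CC\, t^k.\]
\end{lemma}

\begin{proof}
The non-singular points of the fibres form a complex manifold, on which $t$ is a submersion with connected fibres and $dx/y$ is holomorphic along the fibres. Join $\Ocal$ to $P(c)$ by a path in the fibre over $c$. Cut the path into finitely many arcs, each in a coordinate polydisc, and extend the cut points to local holomorphic sections, using $\Ocal$ and $P$ at the two ends. The sum of the integrals of $dx/y$ between consecutive sections is holomorphic near $c$, and is the required logarithm. The claim at $\infty$ follows from the good reduction of \eqref{eq:infinity}.

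Computing $M(P)$ with these logarithms shows that it is entire. It vanishes at $t=0$, since $D^2u$ and $\lambda$ do. Near $\infty$, a logarithm is a convergent series in powers $\lambda^\alpha$ with $\alpha\leq-1/4$, and
\[L\lambda^\alpha=\alpha^2\lambda^\alpha-\big(\alpha+\tfrac14\big)\big(\alpha+\tfrac34\big)\lambda^{\alpha+1}.\]
The coefficient of $\lambda^{3/4}$ in $M(P)$ therefore vanishes, and $M(P)=o(|t|^{3n/4})$. By Liouville's theorem, $M(P)\in W$.
\end{proof}

Manin's theorem of the kernel says that $M$ is injective modulo torsion. We need injectivity after tensoring with $\CC$, and we prove this directly.

\begin{lemma}\label{lem:injective}
The group $G$ is finitely generated, and the linear map $G\otimes\CC\to W$ induced by $M$ is injective.
\end{lemma}

\begin{proof}
Fix $t_0\in U$. Let $\Lcal$ be the group of germs at $t_0$ of logarithms of points of $G$, and let $\Lambda\subseteq\Lcal$ be the periods, so that $\Lcal/\Lambda\cong G$. Continuation along generators $\gamma_1,\dots,\gamma_r$ of $\pi_1(U,t_0)$ gives a homomorphism
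\[\Phi:\Lcal\to\Lambda^r,\qquad \Phi(u)=(\gamma_1u-u,\dots,\gamma_ru-u).\]
If $\Phi(u)=0$, then $u$ is single-valued on $U$. Near each $c\in\CC\setminus U$ it is the sum of a period and a function holomorphic at $c$. It thus grows at most logarithmically, and the singularity is removable. So $u$ is entire, and it tends to $0$ at $\infty$ by Lemma~\ref{lem:polynomial}; hence $u=0$. This shows that $\Phi$ is injective, so that $\Lcal$ is free of finite rank and $G$ is finitely generated.

Since $\omega_1$ and $\omega_2$ are linearly independent over $\CC$, any $r$-tuples of periods which are independent over $\ZZ$ are also independent over $\CC$. This applies to the image under $\Phi$ of a $\ZZ$-basis of $\Lcal$. Analytic continuation is $\CC$-linear, so the basis itself consists of $\CC$-linearly independent germs. In other words, $\Lcal\otimes\CC$ embeds in the space of germs at $t_0$. By Lemma~\ref{lem:pf}, the kernel of $L$ on $\Lcal\otimes\CC$ is then exactly $\Lambda\otimes\CC$, and so $M$ is injective on the quotient $G\otimes\CC$.
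\end{proof}

The theorem now follows by looking at eigenvalues.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $V=E(K_n)\otimes\QQ=G\otimes\QQ$. By Lemma~\ref{lem:injective}, the eigenvalues of $\sigma$ on $V$ are simple, and have the form $e^{2\pi i\alpha}$ with $0<\alpha<3/4$. The characteristic polynomial has rational coefficients, so if one primitive $d$th root of unity is an eigenvalue, then so is $e^{2\pi i(d-1)/d}$. This forces
\[0<\frac{d-1}{d}<\frac34,\]
that is, $d=2$ or $d=3$. The points $S$ and $R$ have infinite order by Lemma~\ref{lem:torsion}, and are fixed by $\sigma^2$ and $\sigma^3$ respectively. As $1$ is not an eigenvalue, both values of $d$ occur. Thus the characteristic polynomial is $(X+1)(X^2+X+1)$, and
\[E(K_n)\cong\ZZ^3\oplus\ZZ/2\ZZ.\]
Points fixed by $\sigma$ are torsion, so $E(K_1)=\{\Ocal,T\}$.

Since $\sigma^6$ acts trivially on $V$, each $P\in E(K_n)$ has $\sigma^6P=P$ or $\sigma^6P=P+T$. In the second case $P\neq\Ocal,T$, and \eqref{eq:T} gives $x\cdot\sigma^6x=t^n$ and $\sigma^6\delta=-\delta$. The first equation says that $x$ and $\lambda/x$ both vanish to order $n/2$ at $t=0$, so $\delta(0)^2=2$ by \eqref{eq:delta}. This contradicts the second equation, as $\sigma$ fixes the point $t=0$. Hence $\sigma^6P=P$, which means that $P\in E(K_6)$.

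As $n$ was an arbitrary multiple of 12, we have $E(K_\infty)=E(K_6)\cong\ZZ^3\oplus\ZZ/2\ZZ$. By Proposition~\ref{prop:moduli}, the primitive sections are the points of this group other than $\Ocal$ and $T$. Each has $m\mid 6$, because $K_m\cap K_6=K_{\gcd(m,6)}$, and none has $m=1$. The points $S$, $R$ and $S+R$ give $m=2$, $3$ and $6$.
\end{proof}

\section{Generators, and the case of a marked cycle}

To list the sections explicitly, one needs generators for the group. From here on $t^{12}=\lambda$ and $\sigma t=\zeta t$, where $\zeta$ is any primitive 12th root of unity.

\begin{proposition}\label{prop:generators}
The group $E(K_\infty)$ is generated by $S$, $R$, $\sigma R$ and $T$.
\end{proposition}

\begin{proof}
We use the canonical height $h$ on $E(K_{12})$, a $\sigma$-invariant quadratic form which is positive definite on $V\otimes\RR$. The discriminant $64t^{24}(1-t^{12})$ has degree 36, so the minimal elliptic surface has $\chi=3$. Its only reducible fibre is of type $\mathrm{I}_{24}$, at $t=0$. Shioda's formula \cite[Theorem~8.6]{shioda} therefore reads
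\[h(P)=6+2(P\cdot\Ocal)-\frac{k(24-k)}{24}\qquad(P\neq\Ocal),\]
where $(P\cdot\Ocal)\geq0$ is the intersection number with the zero section, and $P$ meets the component numbered $\pm k$, with $0\leq k\leq12$.

Let $P\neq\Ocal,T$. If $(P\cdot\Ocal)\geq1$, then $h(P)\geq2$. Otherwise $x(P)$ is a non-zero polynomial of degree at most 6. In that case $k=\ord_{t=0}x(P)\leq6$: for $1\leq k\leq 6$, the components $\pm k$ are the lines $y'=\pm\sqrt2\,x'$ in the chart $x=t^kx'$, $y=t^ky'$ of the $k$th blow-up of the node. It follows that
\[h(P)\geq\tfrac32\quad\text{for all }P\neq\Ocal,T,\qquad h(S)=\tfrac32,\qquad h(R)=\tfrac83.\]

In $V\otimes\RR$, the point $S$ spans the $(-1)$-eigenline of $\sigma$, and $R$ lies in the orthogonal plane, which $\sigma$ rotates through $120^\circ$. So $R$ and $\sigma R$ span a hexagonal lattice, and every vector of $V\otimes\RR$ is within squared distance
\[\frac{h(S)}4+\frac{h(R)}3=\frac{91}{72}<\frac32\]
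of $\ZZ S+\ZZ R+\ZZ\sigma R$. Every point of $E(K_{12})=E(K_\infty)$ thus differs from an element of this subgroup by $\Ocal$ or $T$.
\end{proof}

Ingram states his explicit result \cite[Proposition~9]{ingram} for the isogenous curve
\[E_0:v^2=u(u^2+2u+1-\lambda),\]
which parametrizes marked cycles instead of marked points. It is now a direct consequence.

\begin{proposition}[Ingram]\label{prop:cycles}
We have $E_0(K_\infty)=E_0(K_{12})\cong\ZZ^3\oplus(\ZZ/2\ZZ)^2$, and this group is generated by
\begin{gather*}
P_0=\big(i(t^3+1)(t^3+i),\ (1-i)t^3(t^3+1)(t^3+i)\big),\\
R_1=\big(t^4-1,\ \zeta^9t^4(t^4-1)\big),\qquad R_2=\big(\zeta^4t^4-1,\ \zeta t^4(\zeta^4t^4-1)\big),\\
T_1=(0,0),\qquad T_2=(t^6-1,0).
\end{gather*}
\end{proposition}

\begin{proof}
The standard 2-isogeny with kernel $\{\Ocal,T_1\}$ maps $E_0$ to the curve $Y^2=X^3-4X^2+4\lambda X$, with $X=v^2/u^2$ \cite[III.4.5]{aec}. Putting $X=-2x$ and $Y=\sqrt{-8}\,y$, we obtain an isogeny $\psi:E_0\to E$ over $\CC(\lambda)$ with $x=-v^2/(2u^2)$. At $P_0$, $R_1$, $R_2$ and $T_2$, this function takes the values
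\[-it^6,\qquad t^8/2,\qquad \zeta^8t^8/2,\qquad 0.\]
By \eqref{eq:T}, the images of these points are $\pm S+T$, $\pm R+T$, $\pm\sigma R+T$ and $T$, which generate $E(K_\infty)$. Since $T_1$ generates the kernel of $\psi$, the five points generate $E_0(K_\infty)$, and the rank is 3. The torsion subgroup lies in $\psi^{-1}\{\Ocal,T\}$, so it is the group $(\ZZ/2\ZZ)^2$ generated by $T_1$ and $T_2$.
\end{proof}

\begin{remark}
The point $P_0$ is not defined over $K_6$. Thus twelfth roots of $\lambda$ really are needed for marked cycles, although sixth roots suffice for marked points.
\end{remark}

\end{document}
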